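\documentstyle[12pt,aps]{revtex}
\begin{document}
\title{Zero of the Deuteron Charge Form Factor\\
and the Sign of the (np)--Scattering Phase Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the dispersion representation of the deuteron charge form factor $G_{Cd}$, the zero and the secondary maximum have been attributed, on numerical grounds, to the change of sign of the $^3S_1$ phase shift. We prove this connection in the nonrelativistic one--channel case: if the phase shift changes sign at most once, $G_{Cd}$ changes sign if and only if the phase shift does. The negative part may be arbitrarily weak and may be extrapolated arbitrarily between $-\pi$ and $0$. A sufficient condition that includes $S$--$D$ mixing is also given. For the relativistic $S$--wave form factor, with exact spin rotation, we prove that a nonnegative phase shift cannot produce a change of sign for $Q\leq100M$, where $M$ is the nucleon mass, although it can at larger $Q$. In the opposite direction we obtain an explicit inequality that guarantees the relativistic zero and bounds its position and the depth of the negative lobe.
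\end{abstract}

\begin{sloppypar}
The charge form factor $G_{Cd}(Q^2)$ is the simplest observable that resolves the inner part of the deuteron. Polarization experiments at MIT--Bates and Jefferson Lab \cite{exp} show that it passes through zero near $Q^2=20\;fm^{-2}$. The $^3S_1$ phase shift $\delta$ also passes through zero, at a center-of-mass momentum of about 0.4 GeV. One would like to know whether the first fact follows from the second.

This question has a precise meaning in the dispersion approach \cite{tts,mt}, where the form factors are integrals of the discontinuity of the Jost matrix. Afanasev, Afanasev and Trubnikov \cite{aat} computed $G_{Cd}$ in this approach for $Q^2\leq35\;fm^{-2}$, with the measured phase shifts and three extrapolations to high energies. They concluded that the zero and the secondary maximum are caused by the change of sign of $\delta$. Their evidence was numerical.

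Since then the relativistic kernel has been rederived \cite{kt}, and large--$Q^2$ expansions have been studied for particular wave functions \cite{ktt,krt}. An approximate relation between the form factor and the $n-p$ amplitude at large $Q^2$ was proposed in ref.~\cite{ms}. Covariant and chiral calculations \cite{gross,filin} describe the data with specific interactions. To our knowledge, none of these works proves that a change of sign of $\delta$ is necessary or sufficient for the zero.

Here we give such proofs, for a whole class of phase shifts at once. We work in the one--channel case unless mixing is mentioned explicitly. The argument has three ingredients.

\noindent 1. A measure built from the phase shift. Let $s=4(M^2+k^2)$, with $k$ measured in any fixed unit. We assume throughout that $\delta$ is a H\"older continuous function of $k/(k+1)\in[0,1]$, and that
\[
\delta(0)=\pi,\qquad |\delta(k)|\leq\pi,\qquad \delta(\infty)\leq0 .
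\]
Up to a constant factor the Jost function is $B(s)=(s-M_d^2)\,\Omega(k^2)$, where $M_d$ is the deuteron mass and
\begin{equation}
\Omega(z)=\exp\left\{\frac1\pi\int_0^\infty[\pi-\delta(\sqrt u)]
\left(\frac1{u-z}-\frac1{u+1}\right)du\right\}.
\label{omega}
\end{equation}
The combination $\Delta B(s)\,ds/(s-M_d^2)$ that enters the form factor is therefore proportional to
\begin{equation}
d\nu(k)=\frac{2k}{\pi}\,|\Omega(k^2+i0)|\sin\delta(k)\,dk .
\label{nu}
\end{equation}
Write $\nu=\nu_+-\nu_-$, and let $a$ and $b$ be the total masses of the positive and negative parts. Both are finite, and analyticity gives (Appendix B)
\begin{equation}
\Omega(z)=\int\frac{d\nu(k)}{k^2-z},\qquad
a-b=\lim_{\kappa\to\infty}\kappa^2\Omega(-\kappa^2)\geq0 .
\label{sumrule}
\end{equation}
We say that $\delta$ {\it changes sign once, at} $k_0$, if $\delta\geq0$ for $k\leq k_0$, $\delta\leq0$ for $k\geq k_0$, and $\delta<0$ somewhere. Then $\nu_+$ lies below $k_0$, $\nu_-$ lies above it, and $b>0$.

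\noindent 2. The representation in rapidities. Put $k=M\sinh\chi$ and $Q=2M\sinh\zeta$. The $S$--wave term of eq.~(8) of ref.~\cite{aat}, with the kernel of ref.~\cite{kt}, becomes $G_{Cd}=G_E^s(Q^2)F(\zeta)/F(0)$, where
\begin{equation}
F(\zeta)=\coth\zeta\int\!\!\int_{|\chi-\chi'|<\zeta<\chi+\chi'}
Y\,T\;\frac{d\nu\,d\nu'}{\sinh2\chi\,\sinh2\chi'} .
\label{F}
\end{equation}
The kinematic factor $Y$ and the spin factor $T$ are given in Appendix A. We assume that the isoscalar nucleon form factors are continuous, that $G_E^s$ is positive and bounded, and that $\mu(Q^2)=G_M^s/G_E^s$ lies in $[0,1]$. Both choices of nucleon form factors in ref.~\cite{aat} meet these conditions. As $M\to\infty$, $Y$ and $T$ tend to 1, and $F$ is replaced by
\begin{equation}
F_0(q)=\frac1q\int\!\!\int_{|k-k'|<q<k+k'}\frac{d\nu\,d\nu'}{4kk'},\qquad q=Q/2 .
\label{F0}
\end{equation}

\noindent 3. Weighted integrals. By a {\it weight} we mean a nondecreasing function $w(\zeta)$ with $0\leq w\leq1$. Define
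\begin{equation}
\langle w\rangle=\frac{1}{\sinh2\chi\,\sinh2\chi'}
\int_{|\chi-\chi'|}^{\chi+\chi'}w(\zeta)\sinh2\zeta\,d\zeta,
\qquad H_w=\int\!\!\int\langle w\rangle\,d\nu\,d\nu' .
\label{H}
\end{equation}
The bracket is a normalized average, $\langle1\rangle=1$. The central step (Appendix D) is that one change of sign, together with $a\geq b$, always gives a weight with $H_w<0$. The factor $YT$ can raise the corresponding integral of $F$ above $H_w$ by at most
\begin{equation}
E_w=\int\!\!\int w(\chi+\chi')\,\varepsilon\,(d\nu_+d\nu_+'+d\nu_-d\nu_-'),
\qquad \varepsilon=2\chi_<\tanh\chi_< ,
\label{E}
\end{equation}
where $\chi_<=\min(\chi,\chi')$.

The results are the following four statements. Their proofs are completed in Appendix E.

\noindent 1. {\it In the nonrelativistic limit, if $\delta$ changes sign once, then $G_{Cd}$ has a zero followed by a secondary maximum of $|G_{Cd}|$. If $\delta\geq0$ at all energies, then $G_{Cd}\geq0$ for all $Q^2$.}

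No condition on the size, monotonicity or position of the negative part of $\delta$ is needed.

\noindent 2. With $S$--$D$ mixing, the nonrelativistic form factor is the usual impulse expression
\[
G_{Cd}\propto G_E^s\int_0^\infty(\psi_0^2+\psi_2^2)\,j_0(qr)\,r^2dr,\qquad
\psi_l(r)=\int j_l(kr)\,d\nu_l(k).
\]
Here $\nu_0$ and $\nu_2$ are the two components of the Jost matrix discontinuity that replace $\nu$. We take them real and finite, with square integrable $\psi_l$.

{\it The form factor has a zero and a secondary maximum if, for some $\kappa>0$,}
\begin{equation}
\left|\int\frac{\kappa^2\,d\nu_0}{k^2+\kappa^2}\right|>\left|\int d\nu_0\right| .
\label{mix}
\end{equation}
{\it In the one--channel case this always holds when $\delta(\infty)<0$. When $\delta(\infty)=0$ it is equivalent to}
\begin{equation}
I(\kappa)\equiv\int_0^\infty\frac{k\,\delta(k)\,dk}{k^2+\kappa^2}<0 .
\label{lin}
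\end{equation}

Any number of sign changes is allowed here. In particular, it is enough that $\int\delta\,dE_{lab}$ over the measured range be negative and that $\delta\leq0$ beyond that range.

\noindent 3. {\it In the relativistic case, if $\delta\geq0$ at all energies, then $G_{Cd}\geq0$ for $Q\leq100M$. The inequality is strict if $0<\delta<\pi$ for $k>0$. Some upper limit on $Q$ is necessary: for constant $\mu>0$ there are nonnegative nonincreasing phase shifts for which $G_{Cd}$ changes sign.}

\noindent 4. {\it In the relativistic case, let $\delta$ change sign once at $k_0=M\sinh\chi_0\leq\sqrt8\,M$. Weights with $H_w<0$ exist. If one of them satisfies}
\begin{equation}
H_w+E_w<0,
\label{crit}
\end{equation}
{\it then $G_{Cd}$ has a zero and a secondary maximum. More precisely, choose $R$ so that}
\[
D\equiv-H_w-E_w-2a\,\nu_-(\chi>R-\chi_0)>0 .
\]
{\it Then the first zero lies below $Q=2M\sinh R$, and}
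\begin{equation}
\min_{\zeta\leq R}F(\zeta)\leq-\frac{D}{\frac12\sinh2R-R}.
\label{depth}
\end{equation}
{\it Condition (\ref{crit}) holds in each of the following cases.}

(a) {\it For some $0<\kappa\leq M$, with $w=Q^2/(Q^2+4\kappa^2)$,}
\[
[\kappa^2\Omega(-\kappa^2)]^2>(a-b)^2+E_w .
\]
{\it For $\delta(\infty)=0$ this reads $I(\kappa)<-\frac\pi4\ln[1+E_w/(a-b)^2]$.}

(b) {\it With $b_n=\nu_-(\chi\geq n\chi_0)$,}
\[
a\,(b_2+b_3)>\int\!\!\int(1+\varepsilon)\,d\nu_-d\nu_-' .
\]
{\it If $\delta(\infty)=0$ and $b_2>0$, this is satisfied once the negative part of $\delta$ is multiplied by a small enough positive factor.}

(c) {\it The function $\delta(k)$ is fixed and $M$ is sufficiently large.}

Three comments are in order. The first concerns extrapolation. Statement 1 covers every continuation of the data that stays between $-\pi$ and $0$. This includes the Levinson limit $\delta(\infty)=0$ and the forbidden--state limit $\delta(\infty)=-\pi$ considered in ref.~\cite{aat}. In the nonrelativistic one--channel case the existence of the zero is thus exactly independent of this choice.

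The second is that a node of the momentum--space wave function does not by itself force a zero. Let $\varphi_1=\theta(k_0-k)$ and $\varphi_2=e^{-k}\theta(k-k_0)$ be radial functions in three dimensions. Their convolutions obey $\varphi_1*\varphi_2\leq{\rm const}\cdot e^{-q}$ and $\varphi_2*\varphi_2\geq{\rm const}\cdot e^{-q}$, with positive constants. For small $t>0$ the function $t\varphi_1-\varphi_2$ therefore has one node and a positive form factor. What excludes this example is the inequality $a\geq b$, which comes from the analytic structure of the Jost function.

The third concerns the kernel. The expression for $g_c^{00}$ printed in ref.~\cite{aat} differs from the later one of ref.~\cite{kt} in the spin--rotation terms. We use the later one. The nonrelativistic limits agree, so statement 1 holds for both. For the earlier kernel the positivity in statement 3 holds at least for $Q^2\leq8M^2\simeq180\;fm^{-2}$ (Appendix C), which contains the whole range of ref.~\cite{aat}.

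Several questions remain open. At the physical nucleon mass, sufficiency is proved only under condition (\ref{crit}). We have not evaluated this condition for the measured phase shifts, and we do not know whether it can be dropped. The $D$ wave is included only in statement 2, and meson--exchange currents are not included. The further assertion of ref.~\cite{aat}, that a positive monotone phase shift gives a monotone form factor, is not proved here. By statement 3 it cannot hold for all $Q^2$ with the relativistic kernel used here.
\end{sloppypar}

\appendix
\section{Kinematic variables and the kernel.}

We use the abbreviations
\[
c=\cosh\chi,\quad c'=\cosh\chi',\quad \sigma=\sinh\zeta,\quad C=\cosh\zeta,\quad
v=c+c',\quad p=1+v,
\]
\[
N=c^2+c'^2+\sigma^2,\qquad d^2=4c^2c'^2C^2-N^2,
\]
\[
\Lambda=N^2-4c^2c'^2=[(c-c')^2+\sigma^2](v^2+\sigma^2).
\]
The limits of the $s'$ integration are $4M^2\cosh^2(\chi\pm\zeta)$. This gives the domain in eq.(\ref{F}), on whose boundary $d=0$.

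The kernel of ref.~\cite{kt} (reproduced in eqs.~(28), (29) of ref.~\cite{ktt}) is
\begin{eqnarray*}
g_c^{00}&\propto&\frac{(s+s'+Q^2)\,Q^2}{\sqrt{(s-4M^2)(s'-4M^2)}\;\lambda^{3/2}\,C}\\
&&\times\Bigl[(s+s'+Q^2)\,G_E^s\,(\cos\omega_1\cos\omega_2+{\textstyle\frac13}\sin\omega_1\sin\omega_2)\\
&&\quad+\frac{\xi}{M}\,G_M^s\,(\cos\omega_1\sin\omega_2-{\textstyle\frac13}\sin\omega_1\cos\omega_2)\Bigr].
\end{eqnarray*}
In our variables $s+s'+Q^2=4M^2N$, $\lambda=16M^4\Lambda$ and $\xi=4M^3d$. The spin rotation angles are
\[
\tan\omega_1=\frac{d}{N+2cc'p},\qquad \tan\omega_2=\frac{p\,d}{pN+2cc'C^2}.
\]
Define $\Theta\in[0,\pi/2)$ by $N=2cc'C\cos\Theta$ and $d=2cc'C\sin\Theta$. The subtraction formula for tangents gives $\tan(\Theta-\omega_1)=\tan\omega_2$, so that $\omega_1+\omega_2=\Theta$. The square bracket in the kernel then equals $8M^2cc'C\,G_E^s\,T$, where
\begin{eqnarray}
T&=&\mu T_1+(1-\mu)T_0,\qquad T_1=1-{\textstyle\frac43}\sin^2\omega_1,\nonumber\\
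T_0&=&{\textstyle\frac13}\cos^2\Theta+{\textstyle\frac23}\cos\Theta\cos(\omega_2-\omega_1).
\label{T}
\end{eqnarray}
Collecting the remaining factors gives eq.(\ref{F}), with
\begin{equation}
Y=\tanh\zeta\;\frac{4c^2c'^2N\sigma^2}{\Lambda^{3/2}}
=\frac{\sigma^3\cos\Theta}{(\sigma^2\cos^2\Theta-\sin^2\Theta)^{3/2}} .
\label{Y}
\end{equation}
Since $\Lambda>0$ for $\zeta>0$, we have $\tan\Theta<\sigma$, that is, $\sin\Theta<\tanh\zeta$.

\section{Jost function and the measure $\nu$.}

We use the standard properties of Cauchy integrals with a H\"older density \cite{musk}. The function (\ref{omega}) is analytic off the cut $z\geq0$ and positive for $z<0$. It has continuous boundary values, including at $z=0$, where $\pi-\delta$ vanishes. Its phase on the upper rim is $\pi-\delta$, and $|\Omega(z)|=O(|z|^{-1+\delta(\infty)/\pi})$ at infinity.

Hence ${\rm Im}\,\Omega=|\Omega|\sin\delta=O(k^{-2-\gamma})$ for some $\gamma>0$. For $\delta(\infty)=0$ the extra decay comes from $\sin\delta$, and otherwise it comes from $|\Omega|$. Thus $|\nu|$ is finite and has a finite logarithmic moment. Cauchy's formula gives the first relation in eq.(\ref{sumrule}). The second follows by dominated convergence and the positivity of $\Omega(-\kappa^2)$.

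If $\delta(\infty)<0$, then $a=b$. If $\delta(\infty)=0$, eq.(\ref{omega}) gives
\begin{equation}
\kappa^2\Omega(-\kappa^2)=(a-b)\,e^{-2I(\kappa)/\pi},\qquad a>b .
\label{J}
\end{equation}

We also need the regularity of $F$. The function
\[
f(\chi)=\frac{d\nu/d\chi}{\sinh2\chi}=\frac{M^2}{\pi}\,{\rm Im}\,\Omega
\]
is continuous, and $c^{3/2}f$ is bounded and integrable. Equation (\ref{T}) gives $|T|\leq1$. From $\Lambda\geq\sigma^2(v^2+\sigma^2)$, $N\leq v^2+\sigma^2$ and $v^2\geq4cc'$ we get
\[
Y\coth\zeta\leq2(cc')^{3/2}/\sigma .
\]
So $F$ is continuous for $\zeta>0$ and tends to zero at infinity.

For $\zeta\to0$ put $\chi'=\chi+\zeta y$ with $|y|<1$. Then $T\to1$ and $\zeta Y\coth\zeta\to c^3(1+y^2\sinh^2\chi)^{-3/2}$. Dominated convergence gives
\[
F(0)=2\int c^2f^2\,d\chi>0 .
\]
The same reasoning applies to $F_0$, and to eq.(\ref{F}) with $YT$ replaced by 1.

Consequently, if $G_{Cd}$ is negative somewhere, it has a zero and attains a negative minimum beyond that zero. This minimum is a secondary maximum of $|G_{Cd}|$. It is therefore enough to prove that negative values occur.

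\section{Bounds for the factors $Y$ and $T$.}

Equations (\ref{T}) and (\ref{Y}), with $|\omega_2-\omega_1|\leq\Theta$, give
\begin{equation}
Y\geq1/\cos^2\Theta\geq1,\qquad \cos^2\Theta\leq T_0\leq\cos\Theta,\qquad T\leq1 .
\label{basic}
\end{equation}
Expanding both sides verifies the identity
\[
(N+2cc'p)^2+d^2=4cc'(1+c)(1+c')(v^2+\sigma^2).
\]
It implies
\begin{equation}
\sin^2\omega_1=\frac{c}{1+c}\cdot\frac{c'}{1+c'}\cdot\frac{C^2}{v^2+\sigma^2}\,\sin^2\Theta .
\label{om1}
\end{equation}

{\it Lower bound.} If $\min(c,c')\leq3$, the coefficient of $\sin^2\Theta$ in eq.(\ref{om1}) is at most $3/4$. Then $T_1\geq\cos^2\Theta$, and eq.(\ref{basic}) gives
\begin{equation}
YT\geq1\qquad\mbox{for}\quad\min(k,k')\leq\sqrt8\,M .
\label{lower}
\end{equation}

{\it Positivity.} Use $C\sin\Theta<\sigma$ and $(1+1/c)(1+1/c')\geq(1+2/v)^2$ in eq.(\ref{om1}). H\"older's inequality then gives
\[
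\frac1{\sin^2\omega_1}\geq\left(1+\frac2v\right)^2\left(1+\frac{v^2}{\sigma^2}\right)
\geq\left[1+(4/\sigma^2)^{1/3}\right]^3 .
\]
For $\sigma\leq50$ the last expression exceeds $(10/9)^3>4/3$. Hence $T_1>0$, and
\begin{equation}
T>0\qquad\mbox{for}\quad Q\leq100M .
\label{pos}
\end{equation}

The kernel printed in ref.~\cite{aat} has angles $\alpha_1\leq\omega_1$ and $\alpha_2=\omega_2$. In place of $T$ it contains
\begin{eqnarray*}
&&\cos\Theta\,(\cos\alpha_1\cos\alpha_2-{\textstyle\frac13}\sin\alpha_1\sin\alpha_2)\\
&&\qquad+{\textstyle\frac\mu2}\sin\Theta\,({\textstyle\frac13}\sin\alpha_1\cos\alpha_2-\cos\alpha_1\sin\alpha_2).
\end{eqnarray*}
This is at least $\cos^2\Theta-\frac12\sin^2\Theta$, which is positive for $\sigma^2\leq2$, that is, for $Q^2\leq8M^2$.

{\it Upper bound on the average.} Let $\chi\leq\chi'$, $t=\tanh\chi$, $t'=\tanh\chi'$ and $X=\chi/t$. We have
\[
\frac{N\sigma^2}{\Lambda^{3/2}}=\frac{\partial}{\partial\sigma^2}
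\left[\ln(N+\sqrt\Lambda)-\frac{\sigma^2}{\sqrt\Lambda}\right].
\]
At $\zeta=\chi'\pm\chi$ the bracket equals $\zeta+\ln(2cc')-\sigma/(2cc')$. Since $\sinh2\zeta\,d\zeta=d\sigma^2$,
\[
\langle Y\coth\zeta\rangle=\frac{2\chi-t}{tt'},\qquad
\langle\coth\zeta\rangle=\frac{2\chi+\cosh2\chi'\,\sinh2\chi}{\sinh2\chi\,\sinh2\chi'} .
\]
Subtracting, we find
\[
t'\,\langle(Y-1)\coth\zeta\rangle=2(X-1)+{\textstyle\frac12}(1-t'^2)[1-X(1-t^2)] .
\]
The last bracket equals $1-2\chi/\sinh2\chi$ and is nonnegative. Also $Y\geq1$, $t'\geq t$, and $\tanh\zeta\leq\tanh(\chi+\chi')\leq2t'/(1+t^2)$. Therefore
\begin{equation}
\langle Y\rangle-1\leq\frac{4(X-1)+(1-t^2)[1-X(1-t^2)]}{1+t^2}\leq2\chi\tanh\chi=\varepsilon .
\label{upper}
\end{equation}
The second inequality is equivalent to $X\leq(1+t^2/3)/(1-t^4)$. It holds term by term, because $X=\sum_{n\geq0}t^{2n}/(2n+1)$.

\section{Weights with $H_w<0$.}

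We treat two cases together. In the relativistic case $x=\chi$ and $h(x)=\sinh x$. In the nonrelativistic case $x=k$, $h(x)=x$, and $\zeta$ stands for $q$. In both,
\[
\langle w\rangle=\frac1{h(2x)h(2y)}\int_{|x-y|}^{x+y}w(\zeta)\,h(2\zeta)\,d\zeta,\qquad
H_w=\int_0^\infty2h^2(\zeta)\,w(\zeta)\,\bar F(\zeta)\,d\zeta .
\]
Here $\bar F$ is eq.(\ref{F}) with $YT=1$ in the first case, and $\bar F=F_0$ in the second. Let $\delta$ change sign once, at the point $x_0$.

If $a=b$, the weight $w=1$ gives $H_w=(a-b)^2=0$. Since $\bar F>0$ near the origin, the weight $\theta(\zeta-\tau)$ with small $\tau>0$ gives $H_w<0$.

Now let $a>b$. Write $z_+=\max(z,0)$ and take the weights
\[
w_\tau(\zeta)=\frac{h(2(\zeta-\tau)_+)}{h(2\zeta)},\qquad0\leq\tau\leq2x_0 .
\]
Their averages are
\[
K(x,y)\equiv\langle w_\tau\rangle=\frac{m(x,y)}{h(2x)h(2y)},\qquad
m=h^2((x+y-\tau)_+)-h^2((|x-y|-\tau)_+).
\]
The function $m$ is positive exactly when $x+y>\tau$. The identity $h^2(A)-h^2(A')=h(A+A')h(A-A')$ shows that in this region
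\[
m=\left\{\begin{array}{ll}
h(2x-2\tau)\,h(2y),& y\leq x-\tau,\\
h^2(x+y-\tau),& |x-y|\leq\tau,\\
h(2x)\,h(2y-2\tau),& y\geq x+\tau .
\end{array}\right.
\]
Let $[y]_x$ be the point of the interval $[x-\tau,x+\tau]$ nearest to $y$. In all three cases
\begin{equation}
\frac{\partial\ln m}{\partial x}=2\,\frac{h'}{h}\Bigl(x-\tau+[y]_x\Bigr).
\label{logder}
\end{equation}
Since $h'/h$ is strictly decreasing, this derivative is nonincreasing in $y$. Integrating over $x$ gives
\begin{equation}
K(x_1,y_1)K(x_2,y_2)\leq K(x_1,y_2)K(x_2,y_1)\qquad(x_1<x_2,\;y_1<y_2).
\label{rr}
\end{equation}
If $K(x_1,y_1)=0$ this is trivial, and otherwise $m>0$ on the whole rectangle. In the terminology of total positivity \cite{karlin}, $K$ is reverse regular of order two.

For $0<\tau<2x_0$, inequality (\ref{rr}) is strict when $x_1=y_1=x_0$. Indeed, for $x_0<x<\min(x_2,y_2)$ we have $[y_1]_x<x<[y_2]_x$ in eq.(\ref{logder}).

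Apply eq.(\ref{rr}) to rectangles with a corner at $(x_0,x_0)$. The difference
\[
K(x,y)K(x_0,x_0)-K(x,x_0)K(x_0,y)
\]
is nonpositive when $x$ and $y$ are on the same side of $x_0$, and nonnegative when they are on opposite sides. It is strictly negative when both exceed $x_0$. The measure $d\nu(x)d\nu(y)$ is nonnegative on the same--side blocks and nonpositive on the others, and $b>0$. Integration therefore gives
\begin{equation}
K(x_0,x_0)\,H_{w_\tau}<L(\tau)^2,\qquad L(\tau)=\int K(x,x_0)\,d\nu(x),
\label{key}
\end{equation}
for $0<\tau<2x_0$.

The function $L$ is continuous, because $0\leq K\leq1$ and $\nu$ is finite. At $\tau=0$ we have $K=1$, so $L(0)=a-b>0$. At $\tau=2x_0$ the function $K(x,x_0)$ vanishes for $x\leq x_0$ and is positive for $x>x_0$, so $L(2x_0)<0$. Hence $L(\tau)=0$ for some $\tau\in(0,2x_0)$. At this point $K(x_0,x_0)>0$, and eq.(\ref{key}) gives $H_{w_\tau}<0$.

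A related comparison of convolution tails, for positive measures, is known in probability theory \cite{fk}. It is not used here.

\section{Proofs of statements 1--4.}

{\it Statement 1.} If $\delta$ changes sign once, Appendix D gives a weight with $\int q^2wF_0\,dq<0$. So $F_0$ takes negative values. If $\delta\geq0$, then $\nu\geq0$, and $F_0\geq0$ by eq.(\ref{F0}).

{\it Statement 2.} The density $\psi_0^2+\psi_2^2$ is continuous and integrable. We use the standard fact that such a function is largest at the origin if its Fourier transform is nonnegative. Since $\psi_2(0)=0$, the assumption $G_{Cd}\geq0$ would give $|\psi_0(r)|\leq|\psi_0(0)|=|\int d\nu_0|$ for all $r$. But
\[
\kappa^2\int_0^\infty re^{-\kappa r}\psi_0(r)\,dr=\int\frac{\kappa^2\,d\nu_0}{k^2+\kappa^2},
\qquad\kappa^2\int_0^\infty re^{-\kappa r}dr=1,
\]
so this contradicts eq.(\ref{mix}). The form factor is continuous and vanishes at infinity by the Riemann--Lebesgue lemma, which gives the zero and the maximum.

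In one channel the left side of eq.(\ref{mix}) is $\kappa^2\Omega(-\kappa^2)>0$. If $\delta(\infty)<0$, the right side vanishes. If $\delta(\infty)=0$, eq.(\ref{J}) gives the equivalence with eq.(\ref{lin}). The remark after the statement follows by taking $\kappa$ large, since $E_{lab}\propto k^2$.

{\it Statement 3.} For $\delta\geq0$ the integrand of eq.(\ref{F}) is nonnegative by eqs.(\ref{basic}) and (\ref{pos}). It is positive if $0<\delta<\pi$.

For the last assertion take $c=c'\to\infty$ and $\sigma=c^{3/2}$. For large $c$ this point lies inside the domain, $0<\zeta<2\chi$. In the limit $\cos\Theta\to0$, and eq.(\ref{om1}) gives $\sin^2\omega_1\to1$. Hence $T\to-\mu/3$.

Fix such a point $(\chi_1,\chi_1,\zeta_1)$ with $T<0$. Let $\delta$ fall linearly from $\pi$ to 0 in a short interval around $\chi_1$ and be constant outside it. Then $\nu$ is positive and supported in this interval. If the interval is short enough, $T<0$ on the support of $d\nu\,d\nu'$, and $F(\zeta_1)<0$.

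{\it Statement 4.} The existence of weights with $H_w<0$ was shown in Appendix D. Put $w_R=w\,\theta(R-\zeta)$. From eq.(\ref{F}),
\[
\int_0^R2\sigma^2wF\,d\zeta=\int\!\!\int\langle w_RYT\rangle\,d\nu\,d\nu' .
\]
The integrals converge absolutely, by eq.(\ref{upper}) and the logarithmic moment of $|\nu|$.

If $\chi$ and $\chi'$ are on the same side of $\chi_0$, eqs.(\ref{basic}) and (\ref{upper}) give
\[
\langle w_RYT\rangle\leq\langle w_RY\rangle\leq\langle w\rangle+w(\chi+\chi')\,\varepsilon .
\]
If $\chi\leq\chi_0<\chi'$, eq.(\ref{lower}) gives
\[
\langle w_RYT\rangle\geq\langle w_R\rangle\geq\langle w\rangle-\theta(\chi'+\chi_0-R).
\]
Taking into account the sign of $d\nu\,d\nu'$ on each block, we obtain
\[
\int_0^R2\sigma^2wF\,d\zeta\leq H_w+E_w+2a\,\nu_-(\chi>R-\chi_0)=-D .
\]
Under condition (\ref{crit}), $D>0$ for large $R$, because $\nu_-$ is finite. Since $0\leq w\leq1$ and $\int_0^R2\sigma^2d\zeta=\frac12\sinh2R-R$, eq.(\ref{depth}) follows. It remains to check the three cases.

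(a) Put $\cos\vartheta=2\kappa^2/M^2-1$ with $0\leq\vartheta<\pi$. Then
\[
1-w(\zeta)=\frac{1+\cos\vartheta}{\cosh2\zeta+\cos\vartheta}.
\]
The tabulated integral
\[
\int_0^\infty\sin(uy)\,\frac{\cosh u\vartheta}{\sinh\pi u}\,du
=\frac12\,\frac{\sinh y}{\cosh y+\cos\vartheta}
\]
shows that $1-w=\int\phi_u\,dP(u)$, where $\phi_u(\zeta)=\sin(2u\zeta)/(u\sinh2\zeta)$ and $P$ is a positive measure. Setting $\zeta=0$ shows that $P$ has total mass 1.

The $\phi_u$ are the spherical functions of Lobachevsky space. Direct integration gives their product formula $\langle\phi_u\rangle=\phi_u(\chi)\phi_u(\chi')$. By the Cauchy--Schwarz inequality and eq.(\ref{sumrule}),
\[
H_w=(a-b)^2-\int\left(\int\phi_u\,d\nu\right)^2dP\leq(a-b)^2-[\kappa^2\Omega(-\kappa^2)]^2 .
\]
This proves the first form of the condition, and eq.(\ref{J}) gives the second.

(b) Take $w=1$ for $\zeta>2\chi_0$ and $w=0$ otherwise. The block $\nu_+\times\nu_+$ then contributes neither to $H_w$ nor to $E_w$. In the average (\ref{H}), $\cosh2\zeta$ is uniformly distributed about $\cosh2\chi\cosh2\chi'$. For $\chi\leq\chi_0$ we therefore have $\langle w\rangle\geq\frac12$ if $\chi'\geq2\chi_0$, and $\langle w\rangle=1$ if $\chi'\geq3\chi_0$. Thus
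\[
H_w+E_w\leq-a(b_2+b_3)+\int\!\!\int(1+\varepsilon)\,d\nu_-d\nu_-' .
\]
Now multiply the negative part of $\delta$ by $t\to0$, with $\delta(\infty)=0$. Its contribution to $\ln|\Omega|$ is uniformly $O(t)$. So $a$ has a positive limit, $b_2/t$ has a positive limit, and the double integral is $O(t^2)$.

(c) For fixed $\delta(k)$ the measure $d\nu(k)$ does not depend on $M$. Take the nonrelativistic weight $w_*(q)$ of Appendix D and put $w(\zeta)=w_*(M\zeta)$. As $M\to\infty$, $H_w$ tends to its negative nonrelativistic value by bounded convergence. The function $\varepsilon$ decreases to zero and is integrable, so $E_w\to0$. Hence condition (\ref{crit}) holds for all sufficiently large $M$.

\end{document}
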